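\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\h}{h_{\mathrm{Fal}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Per}{\mathcal{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

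\begin{document}

\title[A converse to the Colmez conjecture]{A converse to the Colmez conjecture and the relations among Faltings heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Colmez conjecture predicts a closed formula for the Faltings height of an abelian variety with complex multiplication. We show that complex multiplication is necessary: an abelian variety $A$ over $\Qb$ is CM if and only if $\exp\h(A)$ is algebraic over the field of CM periods. We also decide exactly when $\h(A)$ can be evaluated by Euler's Gamma function, and exactly when it can be evaluated by the $L$--functions of the average Colmez conjecture.

More generally, we determine all algebraic relations among the numbers $\exp\h(A)$, with or without CM. They are governed by a quadratic form on the Mumford--Tate Lie algebra which extends Colmez's class function. As an application, every elliptic curve, every Hodge generic abelian variety, and every Weyl CM abelian variety of dimension $g\neq2$ is determined by its Faltings height up to isogeny and Galois conjugation.

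The existence of the relations rests on Deligne's theorem on absolute Hodge classes. Their completeness rests on Grothendieck's period conjecture for abelian varieties, for which a formal proof was recently released by OpenAI.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Colmez conjecture and its converse}
Throughout, abelian varieties are nonzero and defined over $\Qb\subset\C$. We put $G_\Q=\Gal(\Qb/\Q)$ and denote complex conjugation by $c$. For real numbers $x,y$ we write $x\equiv y$ if $e^{x-y}$ is algebraic. This relation is compatible with $\Q$-linear combinations.

By the Chowla--Selberg formula \cite{CS67}, the stable Faltings height $\h$ of a CM elliptic curve is congruent to a rational combination of numbers $\log\Gamma(r)$ with $r\in\Q$. Colmez \cite{Col93} proposed an extension to every abelian variety $A$ with CM by an algebra $E$ and CM type $\Phi\subset\Hom(E,\Qb)$. He attached to $A$ the class function
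\begin{align}\label{classfunction}
a_A(\sigma):=\int_{G_\Q}\#(\rho\Phi\cap\sigma\rho\Phi)\,d\rho,\qquad \sigma\in G_\Q,
\end{align}
where $d\rho$ is the Haar probability measure. If $a_A=\sum_\chi m_\chi\chi$ is its expansion in Artin characters, then his conjecture gives
\begin{align}\label{colmez}
\h(A)\equiv-\sum_\chi m_\chi\frac{L'(\chi,0)}{L(\chi,0)},
\end{align}
and it specifies the algebraic term when $A$ has CM by the maximal order.

Two questions go with this formula. Can the height of an abelian variety \emph{without} CM ever have such a closed form? And which relations hold among the heights of different abelian varieties? The second question matters for the conjecture itself, since many of its known cases are deduced from others by means of such relations. We answer both.

\subsection{Previous work}\label{previous}
Colmez \cite[Th\'eor\`eme 0.3]{Col93} showed that CM heights depend linearly on $a_A$, and he proved (\ref{colmez}) for abelian CM fields. Obus \cite{Obu13} completed the determination of the algebraic term in that case, and Yang \cite{Yan10} treated many non-abelian quartic fields.

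Let $E/F$ be a CM extension with $[F:\Q]=n$ and quadratic character $\chi_{E/F}$. For each of the $2^n$ CM types choose an abelian variety $X_\Phi$ with CM by $\mathcal O_E$, and put $Y_E:=\prod_\Phi X_\Phi$. The average Colmez conjecture, proved in \cite{AGHM18} and \cite{YZ18}, states that
\begin{align}\label{average}
\frac{1}{2^n}\h(Y_E)=-\frac12\frac{L'(\chi_{E/F},0)}{L(\chi_{E/F},0)}-\frac14\log\frac{|d_E|}{d_F}-\frac n2\log(2\pi).
\end{align}
Barquero-Sanchez and Masri \cite{BSM18} combined (\ref{average}) with relations among heights to prove the Colmez conjecture for \emph{Weyl CM fields}, that is, for fields $E$ whose Galois closure has the largest possible degree $2^nn!$. Yang and Yin \cite{YY18} obtained further cases in a similar way.

To show that a relation does \emph{not} hold, one needs transcendence theory. Let $\Per(A)$ be the field generated over $\Qb$ by the periods of $H^1_{\mathrm{dR}}(A)$, and let $\MT(A)$ be the Mumford--Tate group. The following statement is Grothendieck's period conjecture for abelian varieties.

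\begin{theorem}[\cite{OAI26}]\label{period}
For every abelian variety $A$, the transcendence degree of $\Per(A)$ is $\dim\MT(A)$.
\end{theorem}

For CM elliptic curves this is due to Chudnovsky \cite{Chu80}. The general case is part of the period theorem for $1$-motives in a Lean development released by OpenAI in December 2026. We follow the account in \cite[\S\S3--4]{Li26}, which applies that development to Gamma values. We quote Theorem \ref{period} and have not examined its formal proof. Remark \ref{dependence} identifies the statements that depend on it.

\subsection{Statement of the main results}
Call a class function $a$ on $G_\Q$ \emph{power invariant} if $a(\sigma^k)=a(\sigma)$ for all $\sigma\in G_\Q$ and $k\in\widehat\Z^\times$. Our first result is the converse to the Colmez conjecture.

\begin{thmx}\label{converse}
Let $A$ be an abelian variety and $H:=\exp\h(A)$.
\begin{itemize}
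\item[(i)] $H$ is algebraic over the field generated by the periods of all CM abelian varieties if and only if $A$ has CM.
\item[(ii)] $H$ is algebraic over $\Q(\Gamma(r): r\in\Q,\ 0<r<1)$ if and only if every simple factor of $A$ has CM by an abelian extension of $\Q$.
\item[(iii)] $H$ is algebraic over the field generated by $\pi$ and the numbers $\exp(L'(\chi_{E/F},0)/L(\chi_{E/F},0))$, with $E/F$ running over all CM extensions, if and only if $A$ has CM and $a_A$ is power invariant.
\end{itemize}
When the conditions in \textup{(ii)} or \textup{(iii)} hold, $\h(A)$ is congruent to a rational combination of the logarithms of the listed generators.
\end{thmx}

\begin{remark}
By (i), the height of an abelian variety without CM is never congruent to a rational combination of $\log\pi$ and CM heights. Part (iii) marks the exact limit of the method of \cite{BSM18,YY18}. If $a_A$ is not power invariant, then no algebraic relation whatever reduces $\exp\h(A)$ to the quantities evaluated by (\ref{average}). This already occurs in dimension $4$. If $\Gal(E/\Q)=\langle s\rangle$ has order $8$ and $\Phi=\{1,s,s^2,s^3\}$, then $a_A(s)=3$ and $a_A(s^3)=1$.
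\end{remark}

To describe all relations, we need a substitute for $a_A$ in the absence of CM. Given finitely many abelian varieties, choose a finite Galois extension $K/\Q$ over which they are defined, and an abelian variety $\mathcal A$ having all their conjugates as factors. Let $\g$ be the Lie algebra of $\MT(\mathcal A)$. For a factor $Y$ of a power of $\mathcal A$, and for one of the given varieties $A$, define symmetric bilinear forms on $\g$ by
\begin{align}\label{forms}
q_Y(x,y):=\tr\big(xy\mid H^1(Y(\C),\Q)\big),\qquad Q_A:=\frac{1}{[K:\Q]}\sum_{\sigma\in\Gal(K/\Q)}q_{\sigma A}.
\end{align}
Enlarging $K$ or $\mathcal A$ pulls these forms back along a surjection of Lie algebras. Hence the linear relations among them do not depend on the choices.

\begin{thmx}\label{relations}
Let $A_1,\dots,A_m$ be abelian varieties.
\begin{itemize}
\item[(i)] If $n_i\in\Q$ and $\sum n_iQ_{A_i}=0$, then $\sum n_i\h(A_i)$ is a rational combination of logarithms of primes.
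\item[(ii)] If $Q_{A_1},\dots,Q_{A_m}$ are linearly independent, then $\pi,\exp\h(A_1),\dots,\exp\h(A_m)$ are algebraically independent.
\end{itemize}
Consequently, for rational numbers $n_i$,
\begin{align}\label{criterion}
\sum n_i\h(A_i)\equiv0\quad\Longleftrightarrow\quad\sum n_iQ_{A_i}=0.
\end{align}
\end{thmx}

\begin{corollary}\label{Lvalues}
Let $E_i/F_i$ be finitely many CM extensions. Then $\pi$ and the numbers $\exp(L'(\chi_{E_i/F_i},0)/L(\chi_{E_i/F_i},0))$ are algebraically independent if and only if the characters $\operatorname{Ind}_{F_i}^{\Q}\chi_{E_i/F_i}$ are linearly independent.
\end{corollary}

Isogenies and Galois conjugation preserve the height up to congruence. For generic abelian varieties, with or without CM, there are no other coincidences.

\begin{thmx}\label{rigidity}
Let $A$ have dimension $g$. Suppose that $\MT(A)=\mathrm{GSp}_{2g}$, or that $g\ne2$ and $A$ has CM by a Weyl CM field of degree $2g$. If $B$ is an abelian variety of any dimension with $\h(B)\equiv\h(A)$, then $B$ is isogenous to a Galois conjugate of $A$.
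\end{thmx}

Every elliptic curve satisfies one of the two hypotheses. The exception $g=2$ is necessary (see Remark \ref{quartic}).

\begin{remark}\label{dependence}
Theorem \ref{relations} (i), the ``if'' directions of Theorem \ref{converse}, and the accompanying formulas do not use Theorem \ref{period}. The remaining assertions do. We do not prove the Colmez conjecture itself. Nor do we treat linear relations among heights with irrational algebraic coefficients.
\end{remark}

\subsection{Limits of explicit Chowla--Selberg formulas}

\begin{example}
In \cite{BSM18}, the height of a genus $2$ Jacobian $J$ with CM by the non-abelian quartic field $\Q(\sqrt{-5-2\sqrt2})$ is evaluated by means of the Barnes double Gamma function. Theorem \ref{converse} (ii) shows that a new function is unavoidable there: $\exp\h(J)$ is transcendental over the field generated by all values of $\Gamma$ at positive rational numbers.
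\end{example}

\begin{example}\label{eta}
Suppose that $j(\tau)$ is algebraic. Then $\operatorname{Im}(\tau)|\eta(\tau)|^4$ is algebraic over the same field if and only if $\tau$ is imaginary quadratic. This converse to the classical Chowla--Selberg formula is proved at the end of Section \ref{proofA}.
\end{example}

\subsection{Outline of the proofs of the main results}
Let $\mu\in\g_\C$ define the Hodge grading. Its centralizer acts on the top holomorphic forms of $Y$ through the character $q_Y(\mu,\cdot)$. This is the Griffiths character studied by Goldring \cite{Gol19}, which also underlies Kato's heights of motives \cite{Kat14}. Since $\mu$ generates $\g$ over $\Q$, the character determines the whole form $q_Y$.

A relation among the $Q_{A_i}$ therefore says that two spaces of top forms have the same highest weight. This produces a Hodge correspondence between them, and Deligne's theorem turns the correspondence into a relation among heights.

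In the other direction, we use the Mumford--Tate group as a Galois group for periods, as in \cite{And04}. It acts on $\int\omega\wedge\overline\omega$ in a complicated way, but the centralizer of $\mu$ only multiplies this integral by a character. Theorem \ref{relations} (ii) then follows from the linear independence of characters. Theorems \ref{converse} and \ref{rigidity} come from studying how much of $A$ can be recovered from $Q_A$.

\section{Faltings heights and volumes}

Let $A$ have dimension $g$ and semistable reduction over a number field $K$. Let $\Lambda$ be the $\mathcal O_K$-module of invariant $g$-forms on the N\'eron model, and let $0\neq\omega\in\Lambda$. Then
\begin{align}\label{height}
\h(A):=\frac{1}{[K:\Q]}\Big(\log\#(\Lambda/\mathcal O_K\omega)-\frac12\sum_{\rho:K\hookrightarrow\C}\log\Big|\int_{\rho A(\C)}\rho\omega\wedge\overline{\rho\omega}\Big|\Big).
\end{align}
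For an arbitrary nonzero invariant $g$-form over $K$, the first term is replaced by the logarithm of a positive rational number. The height is additive in products and invariant under conjugation. An isogeny changes it by a rational combination of logarithms of primes.

For an abelian variety $Y$ of dimension $d$, choose $0\ne\omega_Y\in H^0(Y,\Omega^d_{Y/\Qb})$ and put
\begin{align*}
\vol(Y):=\int_{Y(\C)}\omega_Y\wedge\overline{\omega_Y}.
\end{align*}
This number is nonzero, is real or purely imaginary, and is well defined up to $\Qb^\times$. If $K/\Q$ is Galois, then (\ref{height}) gives
\begin{align}\label{volheight}
\vol(A^\natural)\in\Qb^\times\cdot\exp\big(-2[K:\Q]\h(A)\big),\qquad\text{where } A^\natural:=\prod_{\sigma\in\Gal(K/\Q)}\sigma A.
\end{align}
Note that $cA^\natural\cong A^\natural$ and $q_{A^\natural}=[K:\Q]Q_A$.

\section{Invariant forms on the Mumford--Tate Lie algebra}

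We write $H^k(Y)$ for $H^k(Y(\C),\Q)$. Fix an abelian variety $\mathcal A$ having all varieties under consideration as factors, and put $G=\MT(\mathcal A)$. This is a connected reductive group containing the homotheties. Its image on $H^1(Y)$ is $\MT(Y)$, and the $G$-equivariant maps between cohomology groups are the morphisms of rational Hodge structures. A variety $Y$ has CM exactly when $\MT(Y)$ is commutative. See \cite{Del82} for these facts.

Let $w\in\g$ act as the identity on $H^1(\mathcal A)$. Let $\mu\in\g_\C$ be the derivative of the Hodge cocharacter, so that $\mu$ acts by $p$ on $H^{p,q}$. Let $M\subset G_\C$ be the centralizer of $\mu$, with Lie algebra $\m$. The forms $q_Y$ are invariant, that is, $q_Y([x,y],z)=q_Y(x,[y,z])$. They satisfy
\begin{align}\label{basic}
q_Y(w,w)=2\dim Y,\qquad q_Y(\mu,w-\mu)=0,\qquad q_Y(\mu,x)=\tr\big(x\mid H^{1,0}(Y)\big)\quad(x\in\m).
\end{align}

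\begin{lemma}\label{generate}
If $\mathfrak a\subset\g$ is a Lie subalgebra over $\Q$ and $\mu\in\mathfrak a_\C$, then $\mathfrak a=\g$.
\end{lemma}

\begin{proof}
The images of the $\operatorname{Aut}(\C)$-conjugates of the Hodge cocharacter generate a connected algebraic subgroup of $G_\C$ which is defined over $\Q$. By the minimality of $G$, this subgroup is $G_\C$. In characteristic zero, its Lie algebra is generated by the Lie algebras of these images \cite[\S7]{Bor91}. Thus $\g_\C$ is generated by the conjugates of $\mu$, all of which lie in $\mathfrak a_\C$.
\end{proof}

\begin{proposition}\label{determine}
Let $q$ be an invariant symmetric $\Q$-bilinear form on $\g$, and let $\n\subset\g$ be an ideal. If $q(\mu,\m\cap\n_\C)=0$, then $q(\g,\n)=0$. In particular, $q$ is determined by the linear form $q(\mu,\cdot)$ on $\m$.
\end{proposition}

\begin{proof}
The space $\n_\C$ is a sum of eigenspaces of $\operatorname{ad}\mu$, and the eigenspace for $0$ is $\m\cap\n_\C$. If $[\mu,x]=kx$ with $k\neq0$, then
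\begin{align*}
kq(\mu,x)=q(\mu,[\mu,x])=q([\mu,\mu],x)=0.
\end{align*}
Hence $q(\mu,\n_\C)=0$. By invariance, the orthogonal complement of $\n$ is an ideal of $\g$. Its complexification contains $\mu$, so it equals $\g$ by Lemma \ref{generate}. The last assertion is the case $\n=\g$.
\end{proof}

\begin{lemma}\label{radical}
The radical of $q_Y$ is the kernel of the action of $\g$ on $H^1(Y)$.
\end{lemma}

\begin{proof}
The kernel is clearly contained in the radical. Write $\g_\C=\mathfrak k\oplus i\mathfrak k$, where $\mathfrak k$ is the Lie algebra of a maximal compact subgroup of $G(\C)$. Choose a positive Hermitian form on $H^1(Y)_\C$ invariant under this subgroup. If $x=x_1+ix_2$ with $x_1,x_2\in\mathfrak k$, then $x^*=-x_1+ix_2$ acts as the adjoint of $x$. For $x$ in the radical we get $\tr(xx^*\mid H^1(Y)_\C)=0$, so $x$ acts as zero.
\end{proof}

\section{The form $Q_A$ and Colmez's class function}\label{CMsection}

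Suppose in this section that $\mathcal A$ has CM. Then $\g$ is commutative and $\mu\in\g\otimes\Qb$. The span of the elements $\sigma\mu$, for $\sigma\in G_\Q$, is defined over $\Q$. It therefore equals $\g\otimes\Qb$ by Lemma \ref{generate}.

If a factor $A$ has type $(E,\Phi)$, then $H^1(A)\otimes\Qb$ is the sum of the eigenlines $H_\tau$ for $\tau\in\Hom(E,\Qb)$. Since $1\otimes\sigma$ maps $H_\tau$ to $H_{\sigma\tau}$,
\begin{align}\label{action}
\text{$\sigma\mu$ acts on $H_\tau$ by $1$ if $\tau\in\sigma\Phi$, and by $0$ otherwise.}
\end{align}

\begin{proposition}\label{dictionary}
For CM abelian varieties $A_i$ and rational numbers $n_i$, we have $\sum n_iQ_{A_i}=0$ if and only if $\sum n_ia_{A_i}=0$.
\end{proposition}

\begin{proof}
By (\ref{action}), $q_A(\mu,\sigma\mu)=\#(\Phi\cap\sigma\Phi)$. The conjugate $\rho A$ has type $\rho\Phi$, so averaging gives $Q_A(\mu,\sigma\mu)=a_A(\sigma)$. This proves one implication. Conversely, if $\sum n_ia_{A_i}=0$, then $\sum n_iQ_{A_i}(\mu,\cdot)$ vanishes on a spanning set, and Proposition \ref{determine} applies.
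\end{proof}

Let $E/F$ be a CM extension with $[F:\Q]=n$. Let $V_E$ be the space of functions $f:\Hom(E,\Qb)\to\Q$ with $f(c\tau)=-f(\tau)$, with the inner product $\langle f,f'\rangle=\sum_\tau f(\tau)f'(\tau)$. It is a representation of $G_\Q$ of dimension $n$, with character $\chi_E:=\operatorname{Ind}_F^\Q\chi_{E/F}$. Let $\varepsilon_\Phi\in V_E$ take the value $1$ on $\Phi$. Then
\begin{align}\label{epsilon}
\#(\Phi\cap\sigma\Phi)=\frac n2+\frac14\langle\varepsilon_\Phi,\sigma\varepsilon_\Phi\rangle.
\end{align}
The average of $\varepsilon_\Phi(\tau)\varepsilon_\Phi(\tau')$ over all CM types is $1$ if $\tau'=\tau$, is $-1$ if $\tau'=c\tau$, and is $0$ otherwise. Thus the average of $\langle\varepsilon_\Phi,\sigma\varepsilon_\Phi\rangle$ is $2\chi_E(\sigma)$. Together with (\ref{average}), this yields
\begin{align}\label{YE}
2^{1-n}a_{Y_E}=\chi_E(1)+\chi_E,\qquad 2^{1-n}\h(Y_E)\equiv-\frac{L'(\chi_{E/F},0)}{L(\chi_{E/F},0)}-n\log\pi.
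\end{align}

\section{Hodge correspondences and relations among heights}

\begin{lemma}\label{correspondence}
If $q_Y=q_Z$, then $Y$ and $Z$ have the same dimension $d$, and there is a morphism of rational Hodge structures $\xi:H^d(Y)\to H^d(Z)$ which is nonzero on $H^{d,0}(Y)$.
\end{lemma}

\begin{proof}
The dimensions agree by (\ref{basic}). The eigenvalues of $\operatorname{ad}\mu$ lie in $\{-1,0,1\}$. Let $\mathfrak u$ be the eigenspace for $1$. The sum of $\mathfrak u$ and a Borel subalgebra of $\m$ is a Borel subalgebra of $\g_\C$.

The lines $H^{d,0}(Y)$ and $H^{d,0}(Z)$ are killed by $\mathfrak u$. By (\ref{basic}), $\m$ acts on both through the same character. They are therefore highest weight lines of equal weight, and they generate isomorphic irreducible submodules. By complete reducibility, some element of
\begin{align*}
\Hom_{G_\C}\big(H^d(Y)_\C,H^d(Z)_\C\big)=\Hom_G\big(H^d(Y),H^d(Z)\big)\otimes\C
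\end{align*}
is nonzero on $H^{d,0}(Y)$. Hence so is some rational element.
\end{proof}

\begin{proposition}\label{sufficient}
If $q_Y=q_Z$, then $\h(Y)-\h(Z)$ is a rational combination of logarithms of primes.
\end{proposition}

\begin{proof}
Take $\xi$ as in Lemma \ref{correspondence}. By Deligne's theorem \cite[Theorem 2.11]{Del82}, applied to $Y\times Z$, it is absolute Hodge. Thus it comes from a $\Qb$-linear map $\xi:H^d_{\mathrm{dR}}(Y)\to H^d_{\mathrm{dR}}(Z)$. Moreover, for every $\rho\in G_\Q$, the conjugate $\rho\xi$ is a morphism of \emph{rational} Hodge structures $H^d(\rho Y)\to H^d(\rho Z)$.

Let $\xi^t$ be the transpose of $\xi$ for the de Rham cup product pairings. On both $\rho Y$ and $\rho Z$, these pairings differ from integration by the same factor $(2\pi i)^d$. So $\rho\xi^t$ is the transpose of $\rho\xi$ for the integration pairings. In particular, $\xi^t\xi$ preserves the Hodge filtration, and $\xi^t\xi\,\omega_Y=\alpha\,\omega_Y$ for some $\alpha\in\Qb$.

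We may take $\omega_Z=\xi\omega_Y$. Since $\rho\xi$ is real, $\overline{\rho\omega_Z}=(\rho\xi)\overline{\rho\omega_Y}$. Therefore
\begin{align*}
\int_{\rho Z(\C)}\rho\omega_Z\wedge\overline{\rho\omega_Z}
=\int_{\rho Y(\C)}\rho(\xi^t\xi\,\omega_Y)\wedge\overline{\rho\omega_Y}
=\rho(\alpha)\int_{\rho Y(\C)}\rho\omega_Y\wedge\overline{\rho\omega_Y},
\end{align*}
and $\alpha\neq0$. Choose a number field $K'$ containing $\alpha$, over which both varieties and both forms are defined and the reduction is semistable. The archimedean sums in (\ref{height}) for $Z$ and $Y$ then differ by $\log|N_{K'/\Q}(\alpha)|$. The remaining terms are logarithms of rational numbers.
\end{proof}

\section{The action on periods and the proof of Theorem \ref{relations}}

Choose a $\Qb$-basis of $H^1_{\mathrm{dR}}(\mathcal A)$. Let $\Omega$ be the matrix whose columns are its coordinates in a basis of $H^1(\mathcal A)$. Let $R\subset\C$ be the $\Qb$-algebra generated by the entries of $\Omega$. The following lemma is the only place where Theorem \ref{period} is used.

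\begin{lemma}\label{galois}
For every $\gamma\in G(\C)$, there is a homomorphism of $\Qb$-algebras $\phi_\gamma:R\to\C$ with $\phi_\gamma(\Omega)=\gamma\Omega$.
\end{lemma}

\begin{proof}
The group $G$ is the stabilizer of the Hodge tensors of weight zero built from $H^1(\mathcal A)$ and its dual. By Deligne's theorem, each such tensor $t$ is the image under $\Omega$ of a de Rham tensor $t_{\mathrm{dR}}$ defined over $\Qb$. Hence the orbit $G(\C)\Omega$ is cut out in the general linear group by the equations $y(t_{\mathrm{dR}})=t$, which have coefficients in $\Qb$.

This orbit is irreducible of dimension $\dim G$. By Theorem \ref{period}, $\Omega$ is a generic point of it over $\Qb$. So every polynomial over $\Qb$ which vanishes at $\Omega$ also vanishes at $\gamma\Omega$.
\end{proof}

The cohomology of $\mathcal A$ is the exterior algebra on $H^1$. Thus any de Rham class $\beta$ over $\Qb$ has Betti coordinates in $R$, and $\phi_\gamma$ sends these to the coordinates of $\gamma\beta$.

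\begin{proposition}\label{eigen}
Suppose that $Y$ and $cY$ are factors of $\mathcal A$. Then $\vol(Y)\in R\cap\Per(Y\times cY)$. Moreover, there is a character $\kappa$ of $M$, with differential $(q_Y+q_{cY})(\mu,\cdot)$, such that
\begin{align*}
\phi_\gamma(\vol(Y))=\kappa(\gamma)\vol(Y)\qquad\text{for all }\gamma\in M(\C).
\end{align*}
\end{proposition}

\begin{proof}
Let $d=\dim Y$. Conjugation of coordinates is a diffeomorphism $\iota:Y(\C)\to cY(\C)$, and $\iota^*(c\omega_Y)=\overline{\omega_Y}$. Define a $\Q$-bilinear form on $H^d(Y)\times H^d(cY)$ by $b(x,y)=\int x\cup\iota^*y$, and extend it $\C$-bilinearly. Then
\begin{align*}
\vol(Y)=b(\omega_Y,c\omega_Y).
\end{align*}
Both arguments are de Rham classes over $\Qb$, which proves the first assertion. It also shows that $\phi_\gamma(\vol(Y))=b(\gamma\omega_Y,\gamma\, c\omega_Y)$.

An element $\gamma\in M(\C)$ preserves the Hodge decomposition. It multiplies $\omega_Y$ by $\det(\gamma\mid H^{1,0}(Y))$, and it multiplies $c\omega_Y$ by $\det(\gamma\mid H^{1,0}(cY))$. Let $\kappa$ be the product of these two characters. Its differential is given by (\ref{basic}).
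\end{proof}

\textbf{Proof of Theorem \ref{relations}}. Choose a finite Galois extension $K/\Q$ over which all the $A_i$ are defined and semistable.

For (i), we may assume that the $n_i$ are integers, not all zero. By (\ref{basic}), $\sum n_i\dim A_i=0$, so both signs occur. Put
\begin{align*}
Y=\prod_{n_i>0}(A_i^\natural)^{n_i},\qquad Z=\prod_{n_i<0}(A_i^\natural)^{-n_i}.
\end{align*}
Then $q_Y=q_Z$ and $\h(Y)-\h(Z)=[K:\Q]\sum n_i\h(A_i)$. So (i) follows from Proposition \ref{sufficient}.

For (ii), put $v_i=\vol(A_i^\natural)$ and $d=\dim A_1$. Let $v_0\in R$ be the determinant of a period matrix of $A_1$. Then $v_0\in(2\pi i)^d\,\Qb^\times$ and $\phi_\gamma(v_0)=\det(\gamma\mid H^1(A_1))\,v_0$. By (\ref{volheight}), it suffices to show that $v_0,\dots,v_m$ are algebraically independent.

Consider the invariant rational form
\begin{align*}
T(x,y):=d^{-1}\tr\big(x\mid H^1(A_1)\big)\tr\big(y\mid H^1(A_1)\big).
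\end{align*}
The character by which $v_0$ transforms has differential $T(\mu,\cdot)$. We have $T(\mu,w-\mu)=d$, while $Q_{A_i}(\mu,w-\mu)=0$ for all $i$. Hence $T,Q_{A_1},\dots,Q_{A_m}$ are linearly independent.

For $k=(k_0,\dots,k_m)\in\Z_{\ge0}^{m+1}$, put $v^k=\prod v_i^{k_i}$. By Proposition \ref{eigen}, $\phi_\gamma(v^k)=\kappa_k(\gamma)v^k$ for $\gamma\in M(\C)$, where the character $\kappa_k$ has differential
\begin{align*}
\Big(k_0T+2[K:\Q]\sum_{i\geq1} k_iQ_{A_i}\Big)(\mu,\cdot).
\end{align*}
By Proposition \ref{determine}, the characters $\kappa_k$ are pairwise distinct. Suppose that $\sum_kb_kv^k=0$ with $b_k\in\Qb$. Applying $\phi_\gamma$ gives $\sum_kb_kv^k\kappa_k(\gamma)=0$ for every $\gamma\in M(\C)$. Distinct characters are linearly independent, and $v^k\ne0$. Hence every $b_k$ is zero, which proves (ii).

Finally, choose a basis of the span of the $Q_{A_i}$ from among these forms. By (i), $\sum n_i\h(A_i)$ is congruent to the combination of the corresponding heights whose coefficients are the coordinates of $\sum n_iQ_{A_i}$. By (ii), this combination is congruent to $0$ only if all the coordinates vanish. This proves (\ref{criterion}). \qed

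\medskip
\textbf{Proof of Corollary \ref{Lvalues}}. By (\ref{YE}), the listed numbers are algebraically independent exactly when $\pi$ and the numbers $\exp\h(Y_{E_i})$ are. By Theorem \ref{relations} and Proposition \ref{dictionary}, this holds exactly when the functions $\chi_{E_i}(1)+\chi_{E_i}$ are linearly independent. Evaluation at $1$ shows that these functions satisfy the same linear relations as the $\chi_{E_i}$. \qed

\section{Proof of Theorem \ref{converse}}\label{proofA}

The main step is to show that a single volume controls the whole Hodge structure.

\begin{proposition}\label{control}
Let $Y$, $cY$ and $C$ be factors of $\mathcal A$, and let $\n$ be the kernel of $\g$ on $H^1(C)$. If $\vol(Y)$ is algebraic over $\Per(C)$, then $\n$ acts trivially on $H^1(Y)$.
\end{proposition}

\begin{proof}
There is a nonzero polynomial $P$ with $P(\vol(Y))=0$, whose coefficients lie in the $\Qb$-algebra generated by the periods of $C$. Let $N$ be the kernel of $G_\C$ on $H^1(C)_\C$. For $\gamma\in(M\cap N)(\C)$, the map $\phi_\gamma$ fixes the coefficients of $P$. Proposition \ref{eigen} then gives $P(\kappa(\gamma)\vol(Y))=0$.

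It follows that $\kappa$ takes finitely many values on $M\cap N$. Thus its differential $q_{Y\times cY}(\mu,\cdot)$ vanishes on $\m\cap\n_\C$. By Proposition \ref{determine}, $\n$ lies in the radical of $q_{Y\times cY}$. We conclude by Lemma \ref{radical}.
\end{proof}

\textbf{Proof of (i)}. If $A$ has CM, then so does $A^\natural$. In that case $H$ is algebraic over $\Per(A^\natural)$ by (\ref{volheight}) and the first assertion of Proposition \ref{eigen}.

Conversely, if $H$ is algebraic over the field of CM periods, then it is algebraic over $\Per(C)$ for a single CM abelian variety $C$. Apply Proposition \ref{control} with $Y=A^\natural$. Since $\n\supset[\g,\g]$, the group $\MT(A)$ is commutative. \qed

\medskip
\textbf{Proof of (ii)}. Suppose that the simple factors of $A$ have CM by abelian fields. Then (\ref{colmez}) holds by \cite{Col93}. The trivial character contributes a rational multiple of $\log(2\pi)\equiv2\log\Gamma(1/2)$. The other characters that occur are odd Dirichlet characters. If such a character $\chi$ has conductor $N$, Lerch's formula reads
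\begin{align*}
\frac{L'(\chi,0)}{L(\chi,0)}=-\log N+\sum_{k=1}^{N-1}\frac{\chi(k)}{L(\chi,0)}\log\Gamma(k/N).
\end{align*}
Since $a_A$ has rational values, $m_{\sigma\chi}=\sigma(m_\chi)$ for all $\sigma\in G_\Q$. Likewise $L(\sigma\chi,0)=\sigma L(\chi,0)$. After summing over $\chi$, all coefficients are therefore rational. This gives the required formula.

For the converse, let $J_N$ be the Jacobian of the Fermat curve of degree $N\geq3$. It is isogenous to a product of abelian varieties with CM by subfields of $\Q(\zeta_N)$. Its period field contains the Beta values $B(a/N,b/N)$ for $0<a,b<N$ with $a+b\ne N$; see \cite{Gro78} and Rohrlich's appendix there. For $0<a<N$ we have
\begin{align*}
\Gamma(a/N)^N=(a-1)!\prod_{j=1}^{N-1}B(a/N,ja/N).
\end{align*}
Each factor on the right is an algebraic multiple of one of those Beta values, of $\pi$, or of $1$. So $\Gamma(a/N)$ is algebraic over $\Per(J_N)$.

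Now suppose that $H$ is algebraic over the field of Gamma values. Then it is algebraic over $\Per(J_N)$ for some $N$. By (i), $A$ has CM, and we may take $\mathcal A=A^\natural\times J_N$. Let $\sigma\in G_\Q$ fix $\zeta_N$, and let $\rho\in G_\Q$ be arbitrary. By (\ref{action}), $\sigma\rho\mu-\rho\mu$ kills $H^1(J_N)\otimes\Qb$. By Proposition \ref{control}, it also kills $H^1(A)\otimes\Qb$.

Let $(E,\Phi)$ be the type of a simple factor of $A$. We have shown that $\sigma\rho\Phi=\rho\Phi$ for all $\rho$. Hence each embedding $\tau$ belongs to the same sets $\rho\Phi$ as $\sigma\tau$. Since the elements $\rho\mu$ span $\g\otimes\Qb$, the Lie algebra $\g$ acts on $H_\tau$ and on $H_{\sigma\tau}$ by the same character. But its commutant on the cohomology of this simple factor is the commutative algebra $E\otimes\Qb$, so no character is repeated. Thus $\sigma\tau=\tau$, and $\tau(E)\subset\Q(\zeta_N)$. \qed

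\medskip
\textbf{Proof of (iii)}. Suppose that $H$ is algebraic over the stated field. By (\ref{YE}), it is algebraic over the field generated by $\pi$ and finitely many numbers $\exp\h(Y_E)$. Part (i) then shows that $A$ has CM.

By Theorem \ref{relations} (i), we may discard some of the fields $E$ so that the forms $Q_{Y_E}$ are linearly independent. By Theorem \ref{relations} (ii), $Q_A$ lies in their span. Proposition \ref{dictionary} and (\ref{YE}) now show that $a_A$ is a linear combination of $1$ and the $\chi_E$. These are characters of representations over $\Q$, so they are power invariant.

Conversely, suppose that $A$ has CM and dimension $g$, and that $a_A$ is power invariant. The function $f=a_A-g/2$ factors through the Galois group $\Delta$ of a Galois CM field $L$. It satisfies $f(c\sigma)=-f(\sigma)$ and $f(1)=g/2$. By Artin's induction theorem, a power invariant class function with rational values is a rational combination of permutation characters $\operatorname{Ind}_D^\Delta1$.

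Apply the projection $\psi(\sigma)\mapsto(\psi(\sigma)-\psi(c\sigma))/2$, which fixes $f$. It sends $\operatorname{Ind}_D^\Delta1$ to $0$ if $c\in D$. Otherwise $E=L^D$ is a CM field, and the image is $\chi_E$. Thus $f=\sum b_E\chi_E$ with $b_E\in\Q$. Evaluating at $1$ gives $a_A=\sum b_E(\chi_E(1)+\chi_E)$. By Proposition \ref{dictionary}, Theorem \ref{relations} (i) and (\ref{YE}),
\begin{align*}
\h(A)\equiv-\sum_Eb_E\frac{L'(\chi_{E/F},0)}{L(\chi_{E/F},0)}-\frac g2\log\pi,
\end{align*}
where $F$ denotes the maximal totally real subfield of $E$. \qed

\medskip
\textbf{Proof of Example \ref{eta}}. Let $Y$ be an elliptic curve over $\Qb$ with invariant $j(\tau)$, and let $\lambda(\Z+\Z\tau)$ be the period lattice of $\omega_Y$. The discriminant $(2\pi/\lambda)^{12}\eta(\tau)^{24}$ is algebraic. Therefore
\begin{align*}
\vol(Y)\in\Qb^\times\cdot\pi^2\operatorname{Im}(\tau)|\eta(\tau)|^4.
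\end{align*}
If this number is algebraic over the field of Gamma values, then Proposition \ref{control}, with $C=J_N$ for a suitable $N$, shows that $Y$ has CM. The other direction is the Chowla--Selberg formula. \qed

\section{Weyl CM fields and the proof of Theorem \ref{rigidity}}

Suppose that $\h(A)\equiv\h(B)$. By (\ref{criterion}), $Q_A=Q_B$. Hence $\dim B=g$ by (\ref{basic}). By Lemma \ref{radical}, $\g$ has the same kernel on $H^1(A^\natural)$ and on $H^1(B^\natural)$. Let $\mathfrak h$ be the quotient of $\g$ by this kernel. Each of $A$ and $B$ has CM exactly when $\mathfrak h$ is commutative.

\medskip
\textbf{Case 1:} $\MT(A)=\mathrm{GSp}_{2g}$. Hodge tensors are absolute, so every conjugate of $A$ also has Mumford--Tate group $\mathrm{GSp}_{2g}$. Since $B$ does not have CM, some simple ideal $\mathfrak s$ of $[\mathfrak h,\mathfrak h]$ acts nontrivially on $H^1(B)$. It also acts nontrivially on some $H^1(\sigma A)$. Its image there is a nonzero ideal of $\mathfrak{sp}_{2g}$, so $\mathfrak s\cong\mathfrak{sp}_{2g}$.

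The only nontrivial representation of $\mathfrak{sp}_{2g}$ of dimension $2g$ is the standard one. Thus there is an isomorphism of rational $\mathfrak s$-modules $\xi:H^1(\sigma A)\to H^1(B)$. Write $\mu=\mu_1+\mu_2$, where $\mu_1\in\mathfrak s_\C$ and $\mu_2$ centralizes $\mathfrak s$. By Schur's lemma, $\mu_2$ acts on each of the two spaces by a scalar. Since $\mu_1$ has trace $0$ and $\mu$ has trace $g$, both scalars equal $1/2$. So $\xi$ commutes with $\mu$ and is an isomorphism of Hodge structures. Therefore $B$ is isogenous to $\sigma A$.

\medskip
\textbf{Case 2:} $A$ has CM by a Weyl CM field $E$. Let $e_\tau\in V_E$ be the function with value $1$ at $\tau$, value $-1$ at $c\tau$, and value $0$ elsewhere. These vectors have the form $\pm e_1,\dots,\pm e_g$ for an orthogonal basis. The image $W$ of $G_\Q$ on $V_E$ is the full group of signed permutations of this basis. In particular, $V_E$ is absolutely irreducible and $G_\Q$ is transitive on the CM types of $E$. By (\ref{YE}), $a_A=(g+\chi_E)/2$.

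The variety $B$ has CM, and $a_B=a_A$ by Proposition \ref{dictionary}. Let $(E_k,\Phi_k)$ be the types of its simple factors, listed with multiplicity. Let $\varepsilon_{k,\chi}$ be the $\chi$-isotypic component of $\varepsilon_{\Phi_k}$ in $V_{E_k}\otimes\C$. By (\ref{epsilon}) and Schur's lemma,
\begin{align*}
\frac12\chi_E=a_B-\frac g2=\frac14\sum_k\sum_\chi\frac{\|\varepsilon_{k,\chi}\|^2}{\chi(1)}\,\chi.
\end{align*}
All coefficients are nonnegative, so each $\varepsilon_{\Phi_k}$ is $\chi_E$-isotypic. Hence every $V_{E_k}$ contains a copy of $V_E$. Since $\sum_k\dim V_{E_k}=g$, the variety $B$ is simple, and its CM field $E'$ satisfies $V_{E'}\cong V_E$.

An invariant inner product on $V_E\otimes\R$ is unique up to scaling, so we may identify the two real representations isometrically. Then $W$ permutes the $2g$ vectors $e'_\tau$ attached to $E'$. As $\#W=2^gg!$, it is the full group of signed permutations for these vectors as well. In particular, it contains the reflection along each $e'_\tau$. The $g$ lines $\R e'_\tau$ thus form a single $W$-orbit of reflection lines.

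The orbits of reflection lines are the $g$ lines $\R e_i$ and, for $g\geq2$, the $g(g-1)$ lines $\R(e_i\pm e_j)$. For $g\ne2$ we must have the first orbit. Then $\{e'_\tau\}=\{e_\tau\}$, so $\Hom(E',\Qb)$ and $\Hom(E,\Qb)$ are isomorphic $G_\Q$-sets, and $E'\cong E$. By transitivity, $B$ has the same CM type as some conjugate $\sigma A$. It is therefore isogenous to $\sigma A$. \qed

\begin{remark}\label{quartic}
For $g=2$, the second orbit also consists of two lines. The four vectors $\pm e_1\pm e_2$ correspond to the CM types of $E$, so this orbit gives the reflex field $E'$. It is a Weyl CM field, not isomorphic to $E$, with $\chi_{E'}=\chi_E$. By Proposition \ref{dictionary} and Theorem \ref{relations} (i), abelian surfaces with CM by $E$ and by $E'$ have congruent heights. The proof above shows that this is the only exception.
\end{remark}

\end{document}
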